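\documentclass[10pt,twoside]{siamltex}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[section]{algorithm}
\usepackage{algorithmic}

\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tU}{\tilde U}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sinc}{sinc}

\title{The Stiefel logarithm up to the cut locus: a sharp domain, global linear convergence, and almost all pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Riemannian logarithm on the Stiefel manifold $St(n,p)$ with the canonical metric has no closed form. The standard matrix-algebraic iteration for it is known to converge if $\|U-\tU\|_2<0.0912$. We determine the exact spectral distance from a point to its cut locus. For $2\le p\le n-2$ it equals $2\sin(\omega/2)=1.6983\ldots$, where $\omega$ is the least positive root of $\tan\omega=-\omega$. In every smaller ball, the iteration converges to the unique shortest geodesic from every starting value, at a linear rate that does not depend on $n$ or $p$. If $n\ge10p$, one such ball contains all but an exponentially small fraction of the manifold. The logarithm of almost every pair is therefore computed to accuracy $\varepsilon$ in $\mathcal O(np^2+p^3\log(p/\varepsilon))$ operations. For arbitrary pairs, the squared length found by the iteration exceeds the optimum by at most a constant times the number of singular values of $U-\tU$ that lie beyond the chosen radius.
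\end{abstract}

\begin{keywords}
Stiefel manifold, Riemannian logarithm, cut locus, global convergence, matrix inertia, random orthogonal matrices
\end{keywords}

\begin{AMS}
15A16, 15B10, 15B52, 53C22, 65F60
\end{AMS}

\section{Introduction}
Two points of a compact connected Riemannian manifold are always joined by a shortest geodesic. Unless the second point lies in the {\em cut locus} of the first, this geodesic is unique, and its initial velocity is the {\em Riemannian logarithm}. Distances, means and interpolants of manifold-valued data are all computed from this map. A numerical method for it has two tasks: it must find a geodesic between the given points, and this geodesic must be the shortest one.

On the Stiefel manifold $St(n,p)$ with the canonical metric, the logarithm has no closed form \cite{WangLim}. It is usually computed by an iteration of Rentmeesters \cite{Rentmeesters} and Zimmermann \cite{Zimmermann}. Zimmermann proved linear convergence for $\|U-\tU\|_2<0.0912$. He observed convergence far outside this range and asked how large the convergence domain is. General Riemannian geometry offers little help with either task. It certifies minimality only below the injectivity radius, which is less than $\pi$, whereas two typical points are at a distance of order $\sqrt p$.

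\paragraph{Original contribution}
Let $\omega=2.028757\ldots$ be the least positive root of $\tan\omega=-\omega$, and put
\[
 \rho_*:=2\sin(\omega/2)=1.698305\ldots .
\]
Recall that $\|U-\tU\|_2\le2$ for all $U,\tU\in St(n,p)$. We prove the following results.
\begin{enumerate}
\item {\em The exact domain} (Theorem \ref{thm:domain}). The ball $\|U-\tU\|_2<\rho_*$ contains no cut point of $U$. If $2\le p\le n-2$, its boundary contains one.
\item {\em Global convergence} (Theorem \ref{thm:conv}). In each ball of radius $\rho<\rho_*$, the iteration converges to the logarithm from every starting value, at a linear rate that depends only on $\rho$. For an arbitrary pair it finds the squared distance up to an additive error $\mathcal O(r)$, where $r$ counts the singular values of $U-\tU$ above $\rho$. This order is optimal.
\item {\em Almost all pairs} (Theorem \ref{thm:random}). If $n\ge10p$, a uniformly random pair lies in a fixed such ball with probability $1-e^{-\Omega(n)}$.
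\end{enumerate}
The third result depends on the fact that $\rho_*>\sqrt2$. A ball of radius at most $\sqrt2$ covers at most the fraction $2^{-p}$ of the manifold. The sharp ball covers almost all of it, throughout the regime $n\gg p$ that is most common in applications.

\paragraph{Comparison with previous work}
The iteration was extended to a family of metrics, with local convergence proofs, in \cite{ZimmermannHueper,MZM}. Trust-region and shooting methods are studied in \cite{Nguyen,Sutti}, and bounds on the distance are given in \cite{MAM}. For $2\le p\le n-2$ the injectivity radius is known to lie between $\sqrt{4/5}\,\pi$ and $\sqrt2\,\omega$; see \cite{Rentmeesters,AbsilMataigne,SMAZ}. The upper bound comes from a conjugate point found by Absil and Mataigne \cite{AbsilMataigne} and by Stoye and Zimmermann \cite{StoyeZimmermann}. Their point is the one on the boundary of our ball. What is new here is that no cut point is closer in the spectral norm. Dimension-free minimality criteria for homogeneous spaces of unitary groups go back to \cite{DMR} and were extended to all unitarily invariant norms in \cite{Larotonda}. They rest on the spectral ball of radius $\pi/2$ in the Lie algebra, which reaches only the points with $\|U-\tU\|_2\le\sqrt2$. To our knowledge, no algorithm was previously proved to return the shortest geodesic for typical pairs.

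Our proof compares two geodesics directly, through a quadratic form that has the shape of a Hessian. This is in the spirit of Pascoe's inverse function theorem \cite{Pascoe}, by which a noncommutative map is injective as soon as its derivative is. The form is shown to be positive by an inertia argument, using standard indefinite linear algebra \cite{GLR}, and by one sharp scalar inequality.

\paragraph{Transition to the complex case}
The proofs of Theorems \ref{thm:domain} and \ref{thm:conv} apply without change to the complex Stiefel manifold, with the metric induced by $\frac12\operatorname{Re}\tr(X^*Y)$ on the unitary group. There, the radius $\rho_*$ is sharp for all $1\le p<n$.

\paragraph{Organization}
Section \ref{sec:prelim} collects facts on Stiefel geodesics. Section \ref{sec:alg} states the algorithm and the result on the cut locus, and Section \ref{sec:conv} contains the convergence analysis. The extremal example and random pairs are treated in Section \ref{sec:examples}, followed by conclusions in Section \ref{sec:concl}. The scalar inequality is proved in the appendices.

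\paragraph{Notational specifics}
We write $\|\cdot\|_2$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, and $\sym M=\frac12(M+M^T)$. The number of positive eigenvalues of a Hermitian matrix $H$ is $n_+(H)$. The letters $K,\kappa$ denote positive constants that may change from line to line. They are absolute unless a dependence on $\rho$ is stated. Throughout,
\[
 c:=\cos\omega=-0.442120\ldots,\qquad h(x):=\frac x2\cot\frac x2 .
\]
Thus $\rho_*^2=2-2c$, $h(0)=1$ and $h(2\omega)=-1$.

\section{Stiefel geodesics in matrix form}\label{sec:prelim}
Let $1\le p<n$ and $St(n,p)=\{U\in\R^{n\times p}\mid U^TU=I_p\}$. The canonical metric is given by $\|\Delta\|_U^2=\tr\big(\Delta^T(I-\frac12UU^T)\Delta\big)$. Left multiplication by an orthogonal matrix is an isometry and preserves the singular values of $U-\tU$. We may therefore use the base point
\[
 U_0=\begin{pmatrix}I_p\\0\end{pmatrix},\qquad\text{and we set}\quad P:=I-U_0U_0^T .
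\]
A skew-symmetric $n\times n$ matrix $X$ is {\em horizontal} if $PXP=0$. The map $X\mapsto XU_0$ identifies the horizontal matrices with the tangent space at $U_0$, and by \cite[\S2.4]{EAS},
\[
 \|XU_0\|_{U_0}^2=\tfrac12\|X\|_F^2,\qquad \Exp_{U_0}(XU_0)=e^XU_0 .
\]

We call $X$ a {\em principal logarithm} of $V\in SO(n)$ if it is skew-symmetric, $e^X=V$ and $\|X\|_2\le\pi$. A principal logarithm always exists, and it is unique unless $-1$ is an eigenvalue of $V$. Its Frobenius norm is the Frobenius length of a shortest path from $I$ to $V$ in $SO(n)$. A geodesic $t\mapsto e^{tX}U_0$, $0\le t\le1$, with $X$ horizontal is called {\em principal} if $\|X\|_2\le\pi$.

\begin{lemma}\label{lem:paths}
Let $X$ and $C$ be skew-symmetric.

{\rm(a)} A principal logarithm of $e^Xe^C$ has Frobenius norm at most $\|X+C\|_F$.

{\rm(b)} $\dist(U_0,e^XU_0)^2\le\frac12\|X-PXP\|_F^2$.

{\rm(c)} Every shortest geodesic from $U_0$ is principal.
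\end{lemma}
\begin{proof}
The path $t\mapsto e^{tX}e^{tC}$ has constant speed $\|X+C\|_F$, and the curve $t\mapsto e^{tX}U_0$ has constant speed $\|X-PXP\|_F/\sqrt2$. This gives (a) and (b). If $X$ is horizontal and $\|X\|_2>\pi$, then a principal logarithm of $e^X$ has smaller Frobenius norm than $X$. Hence (c) follows from (b).
\end{proof}

We will also use the bound $\|e^X-e^Y\|\le\|X-Y\|$ for skew-symmetric $X,Y$, which holds in both norms, and the identity
\begin{equation}\label{eq:sv}
 (U-\tU)^T(U-\tU)=2I_p-2\sym(U^T\tU).
\end{equation}
In particular, $\|U-\tU\|_2<\rho_*$ means that all eigenvalues of $\sym(U^T\tU)$ exceed $c$.

\section{The Stiefel log algorithm and its domain}\label{sec:alg}
Algorithm \ref{alg:log} is the iteration of \cite{Rentmeesters,Zimmermann}. We allow any starting completion of determinant $+1$. A completion of determinant $-1$ is repaired by changing the sign of its last column. If an iterate has the eigenvalue $-1$, any principal logarithm may be taken.

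\begin{algorithm}
\caption{Stiefel logarithm}\label{alg:log}
\begin{algorithmic}[1]
\REQUIRE $U,\tU\in St(n,p)$ and a tolerance $\tau$; put $m=\min\{p,n-p\}$
\STATE choose $Q\in St(n,m)$ with $Q^TU=0$ and $\ran Q\supseteq\ran(I-UU^T)\tU$
\STATE choose $V_0\in SO(p+m)$ whose first $p$ columns are $(U,Q)^T\tU$
\FOR{$k=0,1,2,\ldots$}
\STATE compute a principal logarithm $X_k=\begin{pmatrix}A_k&-B_k^T\\B_k&C_k\end{pmatrix}$ of $V_k$
\STATE {\bf if} $\|C_k\|_2\le\tau$ {\bf then} stop
\STATE $V_{k+1}:=V_k\begin{pmatrix}I_p&0\\0&e^{-C_k}\end{pmatrix}$
\ENDFOR
\ENSURE $\Delta_k:=UA_k+QB_k$
\end{algorithmic}
\end{algorithm}

Working in dimension $p+m$ loses nothing. Indeed, a shortest geodesic from $U$ to $\tU$ stays in $\ran U\oplus\mathcal R$ for some $m$-dimensional space $\mathcal R\perp\ran U$, and $\mathcal R$ contains $\ran(I-UU^T)\tU$. Some orthogonal map fixes $U$ and $\tU$ and takes $\mathcal R$ to $\ran Q$. So the copy $(U,Q)\,St(p+m,p)$ of a smaller Stiefel manifold, whose geodesics are geodesics of $St(n,p)$, contains a shortest geodesic from $U$ to $\tU$.

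The algorithm is stationary exactly when $X_k$ defines a principal geodesic. Our first theorem says that within the distance $\rho_*$ there is only one of these.

\begin{theorem}\label{thm:domain}
Let $U\in St(n,p)$.

{\rm(i)} If $\|U-\tU\|_2<\rho_*$, then exactly one principal geodesic joins $U$ to $\tU$. It is the unique shortest geodesic, and $\tU$ is not a cut point of $U$.

{\rm(ii)} For each $\rho<\rho_*$ there is a constant $K$, depending only on $\rho$, such that
\[
 \|\Log_U\tU_1-\Log_U\tU_2\|_U\le K\|\tU_1-\tU_2\|_F
\]
whenever $\|U-\tU_1\|_2\le\rho$ and $\|U-\tU_2\|_2\le\rho$.

{\rm(iii)} If $2\le p\le n-2$, then $U$ has a cut point $\tU$ with $\|U-\tU\|_2=\rho_*$.
\end{theorem}

The cases excluded in (iii) are the sphere and $SO(n)$, where the logarithm is explicit. Parts (i) and (ii) are proved in Section \ref{sec:conv}, and part (iii) in Section \ref{sec:special}.

\paragraph{Computational costs}
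As in \cite{Zimmermann}, we count $\mathcal O(np^2)$ operations for the setup and the output, and $\mathcal O(p^3)$ for the matrix logarithm and exponential in each pass of the loop.

\section{Convergence proof}\label{sec:conv}
In the following theorem, the loop is continued indefinitely.

\begin{theorem}\label{thm:conv}
Fix $\rho<\rho_*$. There are $K>0$ and $0<\kappa<1$, depending only on $\rho$, with the following property. Let $U,\tU\in St(n,p)$ be arbitrary, and let $r$ be the number of singular values of $U-\tU$ that exceed $\rho$. Then, for every choice of $V_0$ and all $k$,
\begin{equation}\label{eq:allpairs}
 0\le\|\Delta_k\|_U^2-\dist(U,\tU)^2\le K\min\big\{\|C_k\|_F^2,\ p(1-\kappa)^k\big\}+Kr .
\end{equation}
Moreover, $\|\Exp_U\Delta_k-\tU\|_2\le\|C_k\|_2$ and $\sum_k\|C_k\|_F^2\le2\pi^2p$. If $\|U-\tU\|_2\le\rho$, then
\begin{equation}\label{eq:linear}
 \|\Delta_k-\Log_U\tU\|_U^2\le K\|C_k\|_F^2,\qquad \|C_k\|_F^2\le2\pi^2p\,(1-\kappa)^k .
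\end{equation}
\end{theorem}

\begin{remark}
{\em In \cite[\S5.3]{Zimmermann} it is tentatively conjectured that the algorithm converges whenever $\|X_0\|_2<\pi$. With our convention for the eigenvalue $-1$, the stopping test is met for every input and every $\tau>0$, because $\sum_k\|C_k\|_F^2$ is finite. However, Section \ref{sec:special} shows that $\|X_0\|_2<\pi$ does not make the output a shortest geodesic.}
\end{remark}

Both theorems follow from a stability estimate for the exponential, Proposition \ref{prop:stable}. The difficulty is that our hypothesis concerns the upper diagonal block of $e^X$, while stability is governed by the lower diagonal blocks of functions of $X$. The next lemma passes from one to the other. A Hermitian form has {\em negative index} at most $r$ on a space if it is nonnegative on a subspace of codimension at most $r$.

\begin{lemma}\label{lem:inertia}
Let $H,F$ be commuting Hermitian $n\times n$ matrices and let $t>0$. Let $\mathcal P\subseteq\C^n$ be a subspace on which the form of $H$ vanishes. Suppose that $F$ has negative index at most $r$ on $\mathcal P^\perp$.

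{\rm(a)} $n_+(H-tH^2F)\le n_+(H)+r$.

{\rm(b)} If $t\|HF\|_2<1$, then $H^2F(I-t^2H^2F^2)^{-1}$ has negative index at most $2r$ on $\mathcal P$.
\end{lemma}
\begin{proof}
Let $\mathcal N\supseteq\mathcal P$ be a maximal subspace on which $H$ is nonpositive. It contains $\ker H$, and $\dim\mathcal N=n-n_+(H)$. Indeed, if the dimension were smaller, a dimension count would give a vector $y\notin\ker H$, in the span of the eigenvectors with nonpositive eigenvalues, with $Hy\perp\mathcal N$. Then $y^*Hy<0$, and $y$ could be added to $\mathcal N$.

The Cauchy--Schwarz inequality for the semidefinite form $-H$ on $\mathcal N$ gives $v^*Hy=0$ for $v\in\mathcal P$ and $y\in\mathcal N$. Thus $H\mathcal N\subseteq\mathcal P^\perp$. Hence there is a subspace $\mathcal N'\subseteq\mathcal N$ of codimension at most $r$ on which $(Hy)^*F(Hy)\ge0$. The matrix $H_t:=H-tH^2F$ is nonpositive on $\mathcal N'$, which proves (a).

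For (b), the matrix $G:=I-tHF$ is positive definite, so $H_t=HG$ has the same inertia as $H$. Let $\mathcal V\subseteq\mathcal P$ be a subspace on which $HG^{-1}$ is negative definite. For $v\in\mathcal V\setminus\{0\}$ and $y\in\mathcal N$ we have
\[
 (G^{-1}v)^*H_t(G^{-1}v)=v^*HG^{-1}v<0,\qquad y^*H_t(G^{-1}v)=y^*Hv=0 .
\]
So the sum $\mathcal N'+G^{-1}\mathcal V$ is direct, and $H_t$ is nonpositive on it. Its dimension is at most $n-n_+(H_t)=\dim\mathcal N$, whence $\dim\mathcal V\le r$. Since $HG^{-1}=H+tH^2FG^{-1}$ and $H$ vanishes on $\mathcal P$, the matrix $H^2F(I-tHF)^{-1}$ has negative index at most $r$ on $\mathcal P$. Replacing $H$ by $-H$ gives the same for $H^2F(I+tHF)^{-1}$. The matrix in (b) is the average of these two.
\end{proof}

For $0\le\eta\le1/20$ and $|x|\le3.2$ define
\[
 D_\eta(x):=\cos x-c-\eta,\qquad
 \Psi_\eta(x):=\frac{x^2D_\eta(x)}{1-x^2D_\eta(x)^2/4},
\]
and write $D=D_0$, $\Psi=\Psi_0$. We need the elementary bounds
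\begin{equation}\label{eq:xD}
 xD(x)<0.987\ \text{ on }[0,3.2],\qquad xD(x)>0.989\ \text{ on }[-3.2,-2.55].
\end{equation}
For the first, $xD(x)$ is negative on $(\omega,3.2]$ and concave on $[0,\omega]$. At $1.06$ it has the value $0.98685\ldots$ and the slope $0.00629\ldots$, and at $1.07$ its slope is negative. The second holds because $D\le D(2.55)=-0.38793\ldots$ on that interval. It follows that $|xD_\eta(x)|\le1.95$ for $|x|\le3.2$. Hence $\Psi_\eta$ is uniformly bounded. The derivative of $u\mapsto x^2u/(1-x^2u^2/4)$ is at least $x^2$ when $|xu|<2$, so
\begin{equation}\label{eq:shift}
 \Psi(x)\ge\Psi_\eta(x)+\eta x^2 .
\end{equation}

The {\em $\eta$-defect} of a skew-symmetric matrix $X$ is the rank of $PXP$ plus the number of eigenvalues of $\sym(U_0^Te^XU_0)$ that are less than $c+\eta$.

\begin{lemma}\label{lem:defect}
Let $X$ be skew-symmetric with $\|X\|_2\le3.2$ and $\eta$-defect at most $r$, and put $H=-iX$. Then $H$ has at most $2r$ eigenvalues outside $[-2.55,2.55]$, and $P\Psi_\eta(H)P$ has at most $3r$ negative eigenvalues.
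\end{lemma}
\begin{proof}
Let $\mathcal P=\ran P\cap\ker(PHP)$. The form of $H$ vanishes on $\mathcal P$, and $\mathcal P^\perp=\ran U_0\oplus\ran(PHP)$. Since $\cos H=\sym e^X$, both $D_\eta(H)$ and $D(H)$ have negative index at most $r$ on $\mathcal P^\perp$.

Apply Lemma \ref{lem:inertia}(a) with $F=D(H)$ and $t=1/0.988$. By \eqref{eq:xD}, the function $x(1-txD(x))$ is positive on $(0,3.2]$ and on $[-3.2,-2.55]$. So $H$ has at most $r$ eigenvalues below $-2.55$. The same applies to $-H$.

Next apply Lemma \ref{lem:inertia}(b) with $F=D_\eta(H)$ and $t=1/2$. It shows that $\Psi_\eta(H)$ has negative index at most $2r$ on $\mathcal P$, which has codimension at most $r$ in $\ran P$.
\end{proof}

The constant $\omega$ enters through the next inequality, which is an equality at the four points $(\pm\omega,\pm\omega)$. It is proved in Appendices \ref{app:kernel} and \ref{app:scalar}.

\begin{lemma}\label{lem:scalar}
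There are constants $\lambda,\gamma>0$ and continuous functions $g$ and $q\ge3/4$ on $[-2.55,2.55]$ such that, with $\Lambda(x):=\lambda\Psi(x)+\gamma(x^2-\omega^2)^2$,
\[
 h(x-y)\ge xg(y)+yg(x)+\Lambda(x)q(y)+\Lambda(y)q(x)\qquad\text{for }|x|,|y|\le2.55 .
\]
\end{lemma}

\begin{proposition}\label{prop:stable}
Let $0<\eta\le1/20$. If $X,Y$ are skew-symmetric, with spectral norms at most $3.2$ and $\eta$-defects at most $r$, then
\[
 \|X-Y\|_F^2\le K\Big(\eta^{-2}\,\|e^XU_0-e^YU_0\|_F^2+\eta^{-1}r\Big).
\]
\end{proposition}
\begin{proof}
Let $H=-iX$ and $H'=-iY$ have orthonormal eigenvectors $\xi_j$ and $\zeta_k$, with eigenvalues $x_j$ and $y_k$. For any matrix $Z$ write $Z_{jk}:=\xi_j^*Z\zeta_k$. Call $(j,k)$ {\em regular} if $|x_j|,|y_k|\le2.55$. By Lemma \ref{lem:defect}, the other pairs are covered by $2r$ rows and $2r$ columns. Therefore
\begin{equation}\label{eq:irreg}
 \sum_{\rm irregular}|Z_{jk}|^2\le4r\|Z\|_2^2 .
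\end{equation}

{\em Step 1: positivity.} We claim that if $Z=PZP$ and $\|Z\|_2\le2$, then
\begin{equation}\label{eq:coercive}
 \sum_{\rm regular}h(x_j-y_k)|Z_{jk}|^2\ge\kappa\eta\|Z\|_F^2-Kr .
\end{equation}
By \eqref{eq:shift}, we have $\Lambda(x)-\lambda\Psi_\eta(x)\ge\lambda\eta x^2+\gamma(x^2-\omega^2)^2\ge\kappa\eta$. Extend $g$ and $q$ by zero to $[-3.2,3.2]$, and put $G(x,y):=xg(y)+\lambda\Psi_\eta(x)q(y)$. For regular pairs, Lemma \ref{lem:scalar} gives
\[
 h(x_j-y_k)\ge\kappa\eta+G(x_j,y_k)+G(y_k,x_j).
\]
Multiply by $|Z_{jk}|^2$ and sum. Since $G$ is bounded, \eqref{eq:irreg} allows us to extend the sum on the right to all pairs at a cost of $Kr$. The vectors $v_k:=Z\zeta_k$ lie in $\ran P$, so
\[
 \sum_{j,k}G(x_j,y_k)|Z_{jk}|^2
 =\sum_k\Big(g(y_k)\,v_k^*PHPv_k+\lambda q(y_k)\,v_k^*P\Psi_\eta(H)Pv_k\Big).
\]
The matrix $PHP$ and the negative part of $P\Psi_\eta(H)P$ have bounded norms and ranks at most $3r$. For any positive semidefinite $R$ we have $\sum_kv_k^*Rv_k=\tr(Z^*RZ)\le4\tr R$. As $q\ge0$, the displayed sum is at least $-Kr$. The terms $G(y_k,x_j)$ are treated in the same way, using $H'$ and the vectors $Z^*\xi_j\in\ran P$. This proves \eqref{eq:coercive}.

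{\em Step 2: comparison of the two logarithms.} Put
\[
 W:=e^{-X}e^Y-I,\qquad Z:=PWP,\qquad \varepsilon:=\|WU_0\|_F=\|e^XU_0-e^YU_0\|_F .
\]
Then $\|Z\|_2\le2$. The two off-diagonal blocks of the orthogonal matrix $I+W$ have equal Frobenius norms, so $\|W-Z\|_F^2\le2\varepsilon^2$. With $\delta=y_k-x_j$ we have
\[
 W_{jk}=(e^{i\delta}-1)\,\xi_j^*\zeta_k,\qquad (H'-H)_{jk}=\delta\,\xi_j^*\zeta_k .
\]
For regular pairs this means
\begin{equation}\label{eq:mult}
 (H'-H)_{jk}=\mu(\delta)W_{jk},\qquad
 \mu(\delta):=\frac{\delta}{e^{i\delta}-1}=-\frac\delta2-ih(\delta),\qquad|\mu(\delta)|\le5 .
\end{equation}
Since $P(H'-H)P$ has rank at most $2r$,
\[
 \Big|\sum_{j,k}\overline{Z_{jk}}\,(H'-H)_{jk}\Big|=\big|\tr\big(Z^*P(H'-H)P\big)\big|\le Kr .
\]
By \eqref{eq:irreg} and the Cauchy--Schwarz inequality, the irregular pairs contribute at most $Kr$ to this sum. In the remaining terms we insert \eqref{eq:mult}, write $W=Z+(W-Z)$, and take imaginary parts. This gives
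\[
 \sum_{\rm regular}h(x_j-y_k)|Z_{jk}|^2\le K\varepsilon\|Z\|_F+Kr .
\]
Together with \eqref{eq:coercive} we obtain $\|Z\|_F^2\le K(\eta^{-2}\varepsilon^2+\eta^{-1}r)$. Finally, \eqref{eq:mult} and \eqref{eq:irreg} give $\|H'-H\|_F^2\le25\|W\|_F^2+Kr\le25\|Z\|_F^2+50\varepsilon^2+Kr$.
\end{proof}

Given $\rho<\rho_*$, we now fix $\eta:=\min\{1/20,\ (\rho_*^2-\rho^2)/4\}$. By \eqref{eq:sv}, every singular value of $U-\tU$ that is at most $\rho$ corresponds to an eigenvalue of $\sym(U^T\tU)$ that is at least $c+2\eta$.

\medskip
{\em Proof of Theorem {\rm\ref{thm:domain}(i), (ii)}.}
Let $U=U_0$. If a principal geodesic ends in the ball $\|U-\tU\|_2\le\rho$, then its matrix $X$ has $\eta$-defect zero. Proposition \ref{prop:stable} with $r=0$ shows that $X$ is determined by the endpoint, and it gives the Lipschitz bound in (ii). A shortest geodesic exists, and it is principal by Lemma \ref{lem:paths}(c). So it is the only principal geodesic and the only shortest one.

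All horizontal $Y$ near $X$ have norm at most $3.2$ and $\eta$-defect zero as well. For these, $\|X-Y\|_F\le K\eta^{-1}\|e^XU_0-e^YU_0\|_F$. Thus the differential of the exponential at $X$ is injective. A cut point is either conjugate along a shortest geodesic or reached by two shortest geodesics \cite[Chap.~III, Prop.~4.1]{Sakai}. Hence $\tU$ is not a cut point. \quad\endproof

\medskip
{\em Proof of Theorem {\rm\ref{thm:conv}}.}
By Section \ref{sec:alg} we may work in $St(p+m,p)$ with $U=U_0$. We identify $C_k$ with $PX_kP$, so that $\Delta_k=(X_k-C_k)U_0$. Let $X_*$ be the horizontal matrix of a shortest geodesic to $\tU$, and put
\[
 f_k:=\|X_k\|_F^2-\|X_*\|_F^2\le2\pi^2p .
\]
Lemma \ref{lem:paths}(b) gives
\begin{equation}\label{eq:length}
 0\le2\|\Delta_k\|_U^2-2\dist(U,\tU)^2=f_k-\|C_k\|_F^2,
\end{equation}
and Lemma \ref{lem:paths}(a) gives $\|X_{k+1}\|_F\le\|X_k-C_k\|_F$, that is,
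\begin{equation}\label{eq:descent}
 0\le f_{k+1}\le f_k-\|C_k\|_F^2 .
\end{equation}
Hence $\sum_k\|C_k\|_F^2\le2\pi^2p$. Also $\|\Exp_U\Delta_k-\tU\|_2\le\|e^{X_k-C_k}-e^{X_k}\|_2\le\|C_k\|_2$.

Split the real Schur form of $C_k$ as $C_k=C'+C''$, where $C'$ contains the singular values greater than $\eta$. Then $\|C''\|_2\le\eta$ and $\rk C'\le\eta^{-2}\|C_k\|_F^2$. The matrix $Y:=X_k-C''$ satisfies
\[
 \|Y\|_2\le\pi+\eta<3.2,\qquad PYP=C',\qquad \|e^YU_0-\tU\|\le\|C''\|,
\]
the last inequality holding in both norms. By Weyl's inequality, $\sym(U_0^Te^YU_0)$ has at most $r$ eigenvalues below $c+\eta$. So $Y$ and $X_*$ have $\eta$-defects at most $r+\eta^{-2}\|C_k\|_F^2$. Proposition \ref{prop:stable} now yields the global error bound
\begin{equation}\label{eq:errorbound}
 \|X_k-X_*\|_F^2\le K\big(\eta^{-3}\|C_k\|_F^2+\eta^{-1}r\big).
\end{equation}

The matrices $V_k$ and $e^{X_*}$ have determinant one and the same first $p$ columns. Thus $V_k=e^{X_*}e^\Omega$ with $\Omega=P\Omega P$ skew-symmetric and $\|\Omega\|_2\le\pi$. We have
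\[
 \|\Omega\|_F\le\tfrac\pi2\|e^\Omega-I\|_F=\tfrac\pi2\|e^{X_k}-e^{X_*}\|_F\le\tfrac\pi2\|X_k-X_*\|_F .
\]
Since $\Omega$ is orthogonal to $X_*$, Lemma \ref{lem:paths}(a) gives $f_k\le\|\Omega\|_F^2$. Combined with \eqref{eq:errorbound}, this shows that
\[
 f_k\le K_1\big(\|C_k\|_F^2+r\big),\qquad K_1:=K\eta^{-3}>1 .
\]
Put $\kappa=1/K_1$. Then \eqref{eq:descent} gives $f_{k+1}\le(1-\kappa)f_k+r$, and so
\[
 f_k\le2\pi^2p\,(1-\kappa)^k+K_1r .
\]
These two bounds on $f_k$ and \eqref{eq:length} prove \eqref{eq:allpairs}. If $r=0$, then $X_*U_0=\Log_U\tU$ by Theorem \ref{thm:domain}(i), and \eqref{eq:linear} follows from \eqref{eq:errorbound} and $\|C_k\|_F^2\le f_k$. \quad\endproof

\section{Examples and random data}\label{sec:examples}
We first show that the results above cannot be improved, and then measure how much of the manifold they cover.

\subsection{The extremal case}\label{sec:special}
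The geodesics in this section are those of \cite{AbsilMataigne,StoyeZimmermann}. Let $2\le2j\le\min\{p,n-p\}$ and $0<t<\pi$. Let $X(t)$ be the horizontal matrix with upper left block zero and lower left block $t\left(\begin{smallmatrix}I_{2j}&0\\0&0\end{smallmatrix}\right)$, and put $\tU(t)=e^{X(t)}U_0$. The geodesic has squared length $2jt^2$. The nonzero singular values of $U_0-\tU(t)$ are $2j$ copies of $2\sin(t/2)$. For $t<\omega$ the geodesic is therefore shortest, by Theorem \ref{thm:domain}(i).

Now let $t>\omega$, so that $1+t\cot t<0$. The matrix $e^{X(t)}$ has $j$ nontrivial blocks of size $4\times4$. Identify $\R^4$ with $\C^2$ and replace each block by
\[
 \begin{pmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{pmatrix}
 \begin{pmatrix}1&0\\0&e^{2is}\end{pmatrix}.
\]
This does not change the first $p$ columns. The new block has the eigenvalues $e^{i(s\pm\psi)}$, where $\cos\psi=\cos t\cos s$. For small $s$, Lemma \ref{lem:paths}(b) gives
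\[
 \dist(U_0,\tU(t))^2\le2j(s^2+\psi^2)=2j\big(t^2+(1+t\cot t)s^2+\mathcal O(s^4)\big).
\]
Hence $\dist(U_0,\tU(t))^2\le2jt^2-j\,\epsilon(t)$ for some $\epsilon(t)>0$ that does not depend on $j$. So the geodesic ceases to be shortest exactly at $t=\omega$, and $\tU(\omega)$ is a cut point. This proves Theorem \ref{thm:domain}(iii).

The algorithm is stationary at $V_0=e^{X(t)}$, where the excess in \eqref{eq:allpairs} is at least $j\,\epsilon(t)$. It follows that Theorem \ref{thm:conv} fails for every $\rho>\rho_*$. For $\rho<\rho_*$ we have $r=2j$, so the term $Kr$ in \eqref{eq:allpairs} has the optimal order.

\subsection{Random pairs}
Let $\tU$ be uniformly distributed on $St(n,p)$. If $\|U-\tU\|_2\le\sqrt2$, then all diagonal entries of $U^T\tU$ are nonnegative, by \eqref{eq:sv}. This has probability $2^{-p}$. The situation is reversed for the radius
\[
 \rho_1:=\sqrt{2.88}=1.6970\ldots<\rho_* .
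\]

\begin{theorem}\label{thm:random}
Let $U\in St(n,p)$ be fixed and let $\tU$ be uniformly distributed. Let $\pi_{n,p}$ be the probability that $\|U-\tU\|_2>\rho_1$.

{\rm(a)} For all $p<n$ we have $\pi_{n,p}\le2\exp(2.2\,p-0.074\,n)$.

{\rm(b)} If $n\ge10p$, then $\pi_{n,p}\le Ke^{-\kappa n}$.

\noindent
With probability at least $1-\pi_{n,p}$, the shortest geodesic from $U$ to $\tU$ is unique, and Algorithm {\rm\ref{alg:log}} computes $\Log_U\tU$ to accuracy $\varepsilon\le\frac12$ in $\mathcal O(\log(p/\varepsilon))$ iterations from every starting value. The implied constant is absolute.
\end{theorem}
\begin{proof}
The last assertion follows from Theorems \ref{thm:domain} and \ref{thm:conv}. Put $S=\sym(U^T\tU)$. By \eqref{eq:sv} it suffices to bound the probability that $\|S\|_2>0.44$.

(a) Take a $\frac14$-net of the unit sphere in $\R^p$ with at most $9^p$ points. Let $y$ be a net point closest to a unit eigenvector of $S$ for the eigenvalue of largest modulus, and let $\varphi$ be the angle between the two. Then $|y^TSy|\ge(1-2\sin^2\varphi)\|S\|_2\ge\frac78\|S\|_2$. For fixed $y$, the number $y^TSy=(Uy)^T(\tU y)$ is distributed as a coordinate of a uniform unit vector in $\R^n$. Its modulus exceeds $b$ with probability at most $2e^{-nb^2/2}$ \cite[Lemma 2.2]{Ball}. Take $b=\frac78\cdot0.44$ and sum over the net.

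(b) Let $V,O$ be independent Haar orthogonal $n\times n$ matrices, and let $v,o$ be free Haar unitaries. By \cite[Theorem 1.5]{CollinsMale}, almost surely the norm of every $*$-polynomial in $(V,O)$ converges to the norm of the same polynomial in $(v,o)$. By uniform approximation, this extends to expressions involving continuous functions of $\sym O$. The eigenvalue distribution of $\sym O$ converges to the arcsine law, which is the law of $\frac12(o+o^*)$.

Choose an interval of arcsine measure $t=0.101$, and let $e$ be the corresponding spectral projection of $\frac12(o+o^*)$. Choose a continuous function $0\le\chi\le1$ that is supported in this interval and equals $1$ on a subinterval of measure greater than $0.1$. Compression by a free projection of trace $t$ acts on laws as the free convolution power $1/t$, followed by scaling by $t$ \cite[Lecture 14]{NicaSpeicher}. The law of $v+v^*$ is the second free convolution power of $\frac12(\delta_{-1}+\delta_1)$. For $T\ge2$, the $T$-th power of this measure is supported in $[-2\sqrt{T-1},2\sqrt{T-1}]$. Consequently, almost surely,
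\[
 \lim_{n\to\infty}\|\chi(\sym O)\,\sym V\,\chi(\sym O)\|_2
 \le\big\|e\,\tfrac12(v+v^*)\,e\big\|\le\sqrt{t(2-t)}<0.438 .
\]
For large $n$, the matrix $\chi(\sym O)$ is the identity on a subspace of dimension at least $n/10$, and this subspace is independent of $V$. The compression of $\sym V$ to any fixed $p$-dimensional subspace has the law of $S$. So there is $n_0$ such that the median of $\|S\|_2$ is at most $0.439$ whenever $n\ge n_0$ and $p\le n/10$.

Finally, $\|S\|_2$ has the law of $\|\sym(U_0^TVU_0)\|_2$ with $V$ Haar distributed on $SO(n)$. This function of $V$ is $1$-Lipschitz for the Frobenius norm. By concentration of measure on $SO(n)$ \cite[Chap.~5]{Meckes}, it exceeds its median by $0.001$ with probability at most $Ke^{-\kappa n}$. Enlarging $K$ covers $n<n_0$.
\end{proof}

For the largest test case in \cite{Zimmermann}, namely $St(100\,000,\,500)$, part (a) shows that the exceptional pairs make up a fraction of at most $2e^{-6300}$ of all pairs.

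\section{Conclusions and outlook}\label{sec:concl}
The spectral distance from a point of the Stiefel manifold to its cut locus is $2\sin(\omega/2)$ for all $2\le p\le n-2$. The same number is the exact radius within which the matrix-algebraic iteration finds the shortest geodesic from every start. This ball reaches Riemannian distances close to $\omega\sqrt{\min\{p,n-p\}}$, and for $n\ge10p$ it contains almost the whole manifold. In this regime, the geodesic endpoint problem is thus solved, including minimality, for all but exponentially few inputs. Whether a given input is covered can be read off from the smallest eigenvalue of $\sym(U^T\tU)$.

We have not optimized the constants $K$ and $\kappa$, and the rate obtained from the proof is far slower than those reported in \cite{Zimmermann}. Two questions remain open. One is whether the shortest geodesic between random points can be found efficiently when $p/n$ is larger. The other is the corresponding sharp radius for the other metrics considered in \cite{ZimmermannHueper}.

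\appendix
\section{A lower bound for the cotangent kernel}\label{app:kernel}
This appendix reduces Lemma \ref{lem:scalar} to an inequality in one variable. Throughout, $|x|,|y|\le2.55$. With $a_k=2\pi k$, the partial fraction expansion of the cotangent gives, for $|u|<2\pi$,
\begin{equation}\label{eq:hrep}
 h(u)=1-\sum_{k\ge1}\frac{2u^2}{a_k^2-u^2}=1-\int_0^\infty(\cosh us-1)\,d\nu(s),
 \qquad d\nu:=\frac{\pi\,ds}{\sinh^2\pi s}.
\end{equation}
Put $h_\pm(x,y):=\frac12\big(h(x-y)\pm h(x+y)\big)$. Then
\begin{equation}\label{eq:hpm}
 h_+(x,y)=1-\int(\cosh xs\cosh ys-1)\,d\nu,\qquad h_-(x,y)=\int\sinh xs\,\sinh ys\,d\nu .
\end{equation}
Note that $h_+(x,0)=h(x)$, $h_+(\omega,\omega)=0$ and $h_-(\omega,\omega)=1$. Define
\[
 q(x):=\frac{h(x)}{h(\omega)}-\frac{h_+(x,\omega)}{2h(\omega)^2},\qquad
 g(x):=\frac{h_-(x,\omega)}{\omega}-\frac{x}{2\omega^2},\qquad
 L(x):=h(2x)+2xg(x).
\]
In closed form,
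\begin{equation}\label{eq:closed}
 h_+(x,\omega)=\frac{\omega\sin\omega-x\sin x}{2D(x)},\qquad
 L(x)=x\cot x-\frac{x^2}{\omega^2}+\frac{x(\sin x+cx)}{D(x)} .
\end{equation}

\begin{lemma}\label{lem:series}
The functions $q$ and $L$ are power series in $w=x^2$ that converge for $w<\pi^2$. All coefficients of $q$ are positive, and $q\ge q(0)>3/4$. The coefficients of $w^j$ in $L$ are negative for $j\ge2$.
\end{lemma}
\begin{proof}
Convergence follows from \eqref{eq:hrep}. We have $h(\omega)=0.63091\ldots$ and $q(0)=1/(2h(\omega))>3/4$. For $j\ge1$, the coefficient of $w^j$ in $2h(\omega)^2q$ is
\[
 \frac1{(2j)!}\int s^{2j}\big(\cosh\omega s-2h(\omega)\big)\,d\nu .
\]
For $j=1$ the integral is $-h''(\omega)-h(\omega)/3=0.2559\ldots-0.2103\ldots>0$. The bracket changes sign once, from negative to positive, at some $s_0>0$. So the $j$-th integral is at least $s_0^{2j-2}$ times the first.

The expansion in \eqref{eq:hrep} gives
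\[
 h_-(x,\omega)=\sum_ka_kx\Big(\frac1{(a_k-\omega)^2-w}-\frac1{(a_k+\omega)^2-w}\Big).
\]
With $t_k=\omega/a_k<1/3$, the coefficient of $w^j$ in $L$ for $j\ge2$ is therefore
\[
 2\sum_ka_k^{-2j}\Big(\frac{(1-t_k)^{-2j}-(1+t_k)^{-2j}}{t_k}-4^j\Big).
\]
The quotient is increasing in $t_k$, so it is less than $3(9/4)^j<4^j$.
\end{proof}

\begin{lemma}\label{lem:kernel}
We have
\[
 h(x-y)\ge xg(y)+yg(x)+\frac{L(x)}{2q(x)}\,q(y)+\frac{L(y)}{2q(y)}\,q(x).
\]
\end{lemma}
\begin{proof}
Write $E(x)=h_+(x,\omega)$, and consider the kernels
\[
 \alpha(x,y):=E(x)q(y)+E(y)q(x)-h_+(x,y),\qquad
 \beta(x,y):=h_-(x,y)-xg(y)-yg(x).
\]
Both are positive semidefinite. Indeed, by \eqref{eq:hpm}, $\beta$ is the Gram kernel of the functions $\sinh xs-\frac x\omega\sinh\omega s$ in $L^2(\nu)$. For $\alpha$, regard $h_+$ as a bilinear form on finitely supported signed measures. By \eqref{eq:hpm} it is nonpositive on the hyperplane of measures of total mass zero, so it is not positive definite on any plane. Since $h_+(0,0)=1$, it is nonpositive on the $h_+$-orthogonal complement of $\delta_0$. The Gram matrix of $\delta_0,\delta_\omega$ is
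$\left(\begin{smallmatrix}1&h(\omega)\\h(\omega)&0\end{smallmatrix}\right)$.
Let $\delta_x^\perp$ be $\delta_x$ minus its $h_+$-orthogonal projection onto their span. Inverting the Gram matrix shows that $\alpha(x,y)=-h_+(\delta_x^\perp,\delta_y^\perp)$, as required.

Put $R(x)^2:=\alpha(x,x)+\beta(x,x)=2E(x)q(x)-L(x)$. The Cauchy--Schwarz inequality and the inequality between the arithmetic and geometric means give
\[
 |\alpha(x,y)|+|\beta(x,y)|\le R(x)R(y)\le\frac{R(x)^2}{2q(x)}\,q(y)+\frac{R(y)^2}{2q(y)}\,q(x).
\]
Insert this into the identity
\[
 h(x-y)=xg(y)+yg(x)+E(x)q(y)+E(y)q(x)-\alpha(x,y)+\beta(x,y),
\]
and use $E-R^2/(2q)=L/(2q)$.
\end{proof}

\section{The inequality in one variable}\label{app:scalar}
The function $q$ is positive and bounded on $[-2.55,2.55]$. Hence Lemma \ref{lem:scalar}, with $\lambda=\lambda_0/2$, follows from Lemma \ref{lem:kernel} and the next estimate.

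\begin{lemma}\label{lem:onevar}
Let $d_0=-c/2$, $\ell_0=\frac14+\frac1{2\omega^2}$ and $\lambda_0=\ell_0/(\omega^2d_0)$. Then
\[
 L(x)\ge\lambda_0\,q(x)\Psi(x)+6\cdot10^{-4}\,(x^2-\omega^2)^2\qquad\text{for }|x|\le2.55 .
\]
\end{lemma}
\begin{proof}
We regard all functions as functions of $w=x^2\in[0,2.55^2]$ and put $z=w-\omega^2$. At $z=0$ we have $D=L=0$ and $q=1$, while $dD/dw=-d_0$ and $dL/dw=-\ell_0$. Define the analytic functions $d,d_2,q_1,\ell,\theta$ by
\[
 D=-zd,\quad d=d_0-zd_2,\quad q=1+zq_1,\quad L=-z(\ell_0+z\ell),\quad\theta=wd^2/4 .
\]
By the choice of $\lambda_0$, the first-order terms cancel in the identity
\begin{equation}\label{eq:Gamma}
 (1-\theta z^2)\,(L-\lambda_0q\Psi)=z^2\,\Gamma,\qquad \Gamma:=\lambda_0T-\ell-\theta L,
\end{equation}
where $T:=d_0+w(dq_1-d_2)$. We will show that $0<1-\theta z^2\le1$ and $\Gamma>6\cdot10^{-4}$.

{\em Shape of the functions.} By Lemma \ref{lem:series}, $q_1$ and $\ell$ are power series in $w$ with positive coefficients. So they are positive, increasing and convex. For $j\ge1$, the quantity $(-1)^jd^jD/dw^j$ is a positive multiple of $\int_0^1(1-t^2)^{j-1}\cos(tx)\,dt$, which is positive for $|x|<\pi$. Thus the divided differences $d$ and $d_2$ are convex. Moreover,
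\[
 d=\tfrac12\sinc\tfrac{\omega+x}2\,\sinc\tfrac{\omega-x}2,\qquad\sinc u:=\frac{\sin u}u,
\]
so $\theta$ is log-concave in $x$ on $(0,2.55]$. Since $d_2(\omega^2)=-c/(4\omega^2)=d_0/(2\omega^2)$, the function $\theta$ is stationary at $z=0$ and has its maximum there.

{\em Numerical values.} The following values are obtained from \eqref{eq:closed}, by differentiation in the case $w=\omega^2$. Each is correct to within $10^{-6}$.
\[
 \omega^2=4.115858,\qquad d_0=0.221060,\qquad\ell_0=0.371481,\qquad\lambda_0=0.408287,
\]
\[
 q_1(\omega^2)=0.080024,\qquad \frac{dq_1}{dw}(\omega^2)=0.009707,
\]
\[
 \begin{array}{c|cccc}
 w&0&\omega^2&2.3^2&2.55^2\\ \hline
 \ell&0.031225&0.065375&0.088269&0.130566\\
 d_2&0.031420&0.026855&&0.024518\\
 \theta&0&0.050283&&0.042950
 \end{array}
\]
For example, $\ell(\omega^2)=(\frac53+\frac2{\omega^2})/(8\omega^2)$ and $\theta(\omega^2)=\frac1{16}\sin^2\omega$. We conclude that $\theta\le0.0503$ everywhere and $\theta\ge0.0429$ for $z\ge0$. In particular, $\theta z^2\le0.0503\,z^2<1$. Also $\ell_0+z\ell>0$, so $-L$ has the sign of $z$.

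{\em Lower bound for $T$.} The tangents of $d$ and $q_1$ at $\omega^2$ and the chord of $d_2$ give
\[
 d\ge0.3315-0.0269\,w>0,\qquad q_1\ge0.04+0.0097\,w,\qquad d_2\le0.03143-0.00106\,w .
\]
Therefore
\begin{align*}
 T&\ge0.22106-0.01817\,w+0.003199\,w^2-0.000261\,w^3\\
  &\ge0.204-0.006\,w+0.000261\,(6.6-w)(w-2.83)^2\ \ge\ 0.204-0.006\,w .
\end{align*}
In the middle step, the difference is a quadratic that decreases on $[0,2.55^2]$ and exceeds $10^{-3}$ at the right endpoint. It follows that $\lambda_0T\ge0.0732-0.00245\,z$.

{\em Lower bound for $\Gamma$.} Put $\bar\theta=0.0503$ for $z\le0$ and $\bar\theta=0.0429$ for $z>0$. Then $-\theta L\ge-\bar\theta L$, and so
\[
 \Gamma\ge0.0732-0.00245\,z+\bar\theta\ell_0z-(1-\bar\theta z^2)\,\ell .
\]
On each of three intervals we bound the convex function $\ell$ by a line that lies above it at both endpoints.

For $0\le w\le\omega^2$ we have $\ell\le0.0654+0.0083\,z$ and $\bar\theta\ell_0<0.0187$. Since $-4.116<z\le0$,
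\[
 10^3\,\Gamma\ge7.8+7.95z+3.28z^2+0.418z^3\ge0.418(z+4.2)(z+1.8)^2+2.11+0.276z>0.9 .
\]

For $\omega^2<w\le2.3^2$ we have $\ell\le0.0654+0.0195\,z$ and $\bar\theta\ell_0>0.0159$. Since $0<z<1.175$,
\[
 10^3\,\Gamma\ge7.8-6.05z>0.6 .
\]

For $2.3^2\le w\le2.55^2$ we have $\ell\le0.0473+0.0349\,z$. Since $z>0$,
\[
 10^3\,\Gamma\ge25.9-21.45z+2.02z^2+1.49z^3\ge1.49(z+4.9)(z-1.8)^2+2.2>2 .
\]

Thus $\Gamma>6\cdot10^{-4}$ throughout, and the lemma follows from \eqref{eq:Gamma}.
\end{proof}

\end{document}
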